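\documentclass[a4paper,11pt,twoside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\expn}{\operatorname{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\uu}{\mathfrak u}

\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{kor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\title{Sharp Hankel singular value bounds for balanced truncation of quadratic bilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Enns--Glover error bound to balanced truncation of quadratic bilinear systems. For the usual algebraic Gramians, with the quadratic term written symmetrically, the $L^2$ output error is at most twice the sum of the truncated Hankel singular values, times a factor that depends only on the controls. A bound that is uniform in time holds as well. Both are valid until the solution $g$ of a scalar Riccati equation blows up. We prove that no system-independent $L^2$ bound exists from that time on, and that our control factor is attained up to an absolute constant arbitrarily close to blow-up. If the quadratic term in the observability equation is doubled, the factor reduces to $\sqrt{g(T)}$, and this is the exact worst case for every prescribed size of the controls. Finally, we answer a question of Redmann by showing that his $\mathcal H_2$-type bound can stay of order one while the truncated Hankel singular values tend to zero.
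\end{abstract}

\section{Introduction}

Model order reduction replaces a large dynamical system by a small one with nearly the same input-output behavior. Balanced truncation \cite{moore} does so by diagonalizing two Gramians simultaneously and discarding the states that belong to small diagonal entries, the Hankel singular values (HSVs). For linear systems, Enns and Glover \cite{enns,glover} proved that the $L^2$ output error is at most $2(\sigma_{r+1}+\dots+\sigma_n)\|u\|_{L^2}$. The reduced order $r$ can therefore be chosen before any reduced model is computed.

Less is known for nonlinear systems. For bilinear systems and their classical (type~I) Gramians \cite{bennerdamm}, there is an $\mathcal H_2$-type bound \cite{h2bil} and a bound in terms of a difference of Hankel operators \cite{beckerhartmann}. Bounds of Enns--Glover form were obtained with a different (type~II) reachability Gramian \cite{typeII,energy}, and for stochastic systems they fail with type~I Gramians \cite{bdr}. Incremental balancing \cite{incremental} also yields such a bound, but it rests on global incremental dissipation inequalities.

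Quadratic bilinear systems arise from discretized partial differential equations and from lifting more general nonlinearities \cite{bennerbreiten,kramer}. Benner and Goyal \cite{bennergoyal} introduced algebraic Gramians and balanced truncation for this class, see also \cite{bgg}. The first error bound for their method is due to Redmann \cite[Theorem 3.16]{redmann}, and we know of no later one. It has the form $\sup_t\|y(t)-\hat y(t)\|\le\mathcal E\sqrt{f(u,\uu)}$, where $\mathcal E$ is the $\mathcal H_2$-norm of the error system and $f$ is a series over binary trees. The theorem assumes that the reduced Gramians exist, and $\mathcal E$ contains terms with no explicit dependence on the truncated HSVs. Whether small truncated HSVs make $\mathcal E$ small is left open in \cite[Remark 3.15]{redmann}.

The aim of this paper is to bound the error by the truncated HSVs themselves. Let $g$ solve $\dot g=\|u\|^2+\|\uu\|^2g+g^2$ with $g(0)=0$. For the Gramians of \cite{bennergoyal,redmann} and a symmetrically written quadratic term, we prove
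\begin{align}\label{intro_bound}
\|y-\hat y\|_{L^2_T}\le 2(\sigma_{r+1}+\dots+\sigma_n)\sqrt{g(T)}\,\exp\Big\{\int_0^Tg(t)\,\dd t\Big\}
\end{align}
whenever $g(T)<\infty$, together with a corresponding bound in the supremum norm. Since $g(T)\le f(u,\uu)$, this covers all controls admitted in \cite{redmann}. Nothing is assumed about the reduced system. As a special case, we obtain an Enns--Glover bound for type~I balanced truncation of bilinear systems.

We then determine how far \eqref{intro_bound} can be improved. The condition $g(T)<\infty$ is necessary for any system-independent bound of this form. The exponential factor cannot be removed, nor replaced by a smaller power of itself. It does disappear if the quadratic term in the observability equation is doubled, and the resulting bound is exactly optimal. We also show that the question from \cite{redmann} has a negative answer, so that \eqref{intro_bound} and its uniform version cannot be reached by estimating $\mathcal E$.

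Section~\ref{sec2} introduces the Gramians and bounds the state by the Riccati solution. Section~\ref{sec3} contains the error analysis and the main result, Theorem~\ref{thm_main}. Section~\ref{sec4} provides the lower bounds and the counterexamples.

\section{Quadratic bilinear systems, Gramians and a Riccati bound}\label{sec2}

As in \cite{redmann}, we consider
\begin{equation}\label{sys}
\begin{aligned}
\dot x(t)&=Ax(t)+Bu(t)+N(\uu(t)\otimes x(t))+H(x(t)\otimes x(t)),\quad x(0)=0,\\
y(t)&=Cx(t),\quad t\in[0,T],
\end{aligned}
\end{equation}
where $N=\begin{bmatrix}N_1&\dots&N_m\end{bmatrix}$, $H=\begin{bmatrix}H_1&\dots&H_n\end{bmatrix}$ and $A,N_k,H_j\in\mathbb R^{n\times n}$. The controls $u,\uu$ belong to $L^2_T=L^2([0,T];\mathbb R^m)$ and may coincide. We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|v\|_M^2=v^\top Mv$. Symmetric matrices are compared in the semidefinite order.

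Throughout, $H$ is \emph{symmetric}, that is, $H(v\otimes z)=H(z\otimes v)$ for all $v,z$. Every system can be written in this way without changing its trajectories \cite{bennerbreiten}. This has to be done before the Gramians are computed, see Example~\ref{ex_sym}.

\subsection{Gramians and matrix inequalities}

For a symmetric matrix $M=(m_{ij})$, let
\begin{align*}
\mathcal L(X)=AX+XA^\top+\sum_{k=1}^mN_kXN_k^\top,\qquad
\Pi_M(X)=H(M\otimes X)H^\top=\sum_{i,j=1}^nm_{ij}H_iXH_j^\top.
\end{align*}
Their adjoints in the Frobenius inner product are denoted by $\mathcal L^*$ and $\Pi_M^*$. For $M,Y\ge0$, we have
\begin{align}\label{form}
v^\top\Pi_M^*(Y)v=\|Y^{1/2}H(M^{1/2}\otimes v)\|_F^2.
\end{align}
On positive semidefinite matrices, $\Pi_M(X)$ and $\Pi^*_M(X)$ are monotone in both $M$ and $X$. The semigroups $\expn^{\mathcal Lt}$ and $\expn^{\mathcal L^*t}$ preserve positive semidefiniteness, see \cite[Lemma 2.7]{redmann}. We set $\mathcal I(R)=\int_0^\infty\expn^{\mathcal Lt}R\,\dd t$ and $\mathcal I^*(R)=\int_0^\infty\expn^{\mathcal L^*t}R\,\dd t$.

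\begin{defn}\label{def_gram}
Let $\kappa\in\{1,2\}$. The Gramians of weight $\kappa$ are $P=\sum_{i\ge1}P_i$ and $Q=\sum_{i\ge1}Q_i$, where $P_1=\mathcal I(BB^\top)$, $Q_1=\mathcal I^*(C^\top C)$ and
\begin{align*}
P_i=\mathcal I\Big(\sum_{k=1}^{i-1}\Pi_{P_k}(P_{i-k})\Big),\qquad
Q_i=\kappa\,\mathcal I^*\Big(\sum_{k=1}^{i-1}\Pi^*_{P_k}(Q_{i-k})\Big),\qquad i\ge2.
\end{align*}
\end{defn}

The weight $\kappa=1$ gives the Gramians of \cite{bennergoyal,redmann}. If $\mathcal L$ is stable and the series converge, then applying $\mathcal L$ and $\mathcal L^*$ term by term shows that
\begin{subequations}\label{ineq}
\begin{align}
\mathcal L(P)+\Pi_P(P)+BB^\top&\le0,\label{ineqP}\\
\mathcal L^*(Q)+\kappa\,\Pi_P^*(Q)+C^\top C&\le0\label{ineqQ}
\end{align}
\end{subequations}
hold with equality. Our upper bounds only use the inequalities. These in turn guarantee that the Gramians exist.

\begin{lem}\label{lem_exist}
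If $X,Y\ge0$ satisfy \eqref{ineq} in place of $P,Q$, then the Gramians of weight $\kappa$ exist, and $P\le X$, $Q\le Y$.
\end{lem}
\begin{proof}
If $R\ge0$ and $\mathcal L(X)+R\le0$, then $\int_0^t\expn^{\mathcal Ls}R\,\dd s\le X-\expn^{\mathcal Lt}X\le X$. Hence $\mathcal I(R)$ exists and is at most $X$. This gives $P_1\le X$. If $\sum_{i\le j}P_i\le X$, monotonicity yields $\sum_{i\le j+1}P_i\le\mathcal I(BB^\top+\Pi_X(X))\le X$. In the same way, $\sum_{i\le j+1}Q_i\le\mathcal I^*(C^\top C+\kappa\Pi_X^*(Y))\le Y$ by induction. Both sequences of partial sums are increasing and bounded, so they converge.
\end{proof}

\begin{remark}
The operator $\mathcal L^*+2\Pi_P^*$ is the adjoint of the linearization of the reachability equation at $P$. A similar factor $2$ occurs in the $\mathcal H_2$ optimality conditions of \cite{bgg}. The Gramians of weight $2$ exist if $\mathcal L$ is stable and $4k_Hk_B<1$, where $k_H=\|\mathcal I(HH^\top)\|$ and $k_B=\|\mathcal I(BB^\top)\|$. This is implied by the strict form of the condition in \cite[Proposition 2.17]{redmann}. Indeed, $\|\mathcal I(\Pi_M(X))\|\le k_H\|M\|\|X\|$ for symmetric $M,X$, so the Catalan argument given there yields $2k_H\|P\|\le1-\sqrt{1-4k_Hk_B}<1$. Thus $2\mathcal I\Pi_P$, and with it $2\mathcal I^*\Pi_P^*$, has spectral radius below one on the symmetric matrices. A Neumann series then solves \eqref{ineqQ}, and Lemma~\ref{lem_exist} applies.
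\end{remark}

\subsection{A scalar Riccati equation and a bound for the state}

We extend the controls by zero beyond $T$. Let $g$ be the maximal solution of
\begin{align}\label{riccati}
\dot g(t)=\|u(t)\|^2+\|\uu(t)\|^2g(t)+g(t)^2,\qquad g(0)=0,
\end{align}
and let $T^*\in(0,\infty]$ be its blow-up time. For $t<T^*$, we set
\begin{align*}
\Theta(t)=\exp\Big\{\int_0^tg(s)\,\dd s\Big\}.
\end{align*}
For instance, $\|u\|\equiv c$ and $\uu=0$ give $g(t)=c\tan(ct)$ and $\Theta(t)=1/\cos(ct)$.

Let us compare $g$ with the control factor of \cite{redmann}. Splitting each binary tree at its root, that factor can be written as $f(u,\uu)=\sum_{i\ge1}c_\uu^{2i-1}f_i(T)$, where
\begin{align*}
c_\uu=\exp\{\|\uu\|_{L^2_T}^2\},\qquad f_1(t)=\int_0^t\|u\|^2\,\dd s,\qquad f_i(t)=\sum_{k=1}^{i-1}\int_0^tf_kf_{i-k}\,\dd s.
\end{align*}

\begin{prop}\label{prop_f}
If $f(u,\uu)<\infty$, then $T<T^*$ and $g(T)\le f(u,\uu)$. Moreover, $f(u,0)=g(T)$ if $\uu=0$ and $T<T^*$.
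\end{prop}
\begin{proof}
By monotone convergence, $F=\sum_ic_\uu^{2i-1}f_i$ solves $\dot F=c_\uu(\|u\|^2+F^2)$, $F(0)=0$. The function $G(t)=g(t)\exp\{\int_t^T\|\uu\|^2\dd s\}$ satisfies $\dot G\le c_\uu(\|u\|^2+G^2)$. The comparison principle gives $g\le G\le F$. If $\uu=0$ and $T<T^*$, the partial sums of $F$ are subsolutions of \eqref{riccati}. Hence $F$ is finite and solves \eqref{riccati}.
\end{proof}

The next lemma collects the consequences of \eqref{ineq} that we need. It is stated in coordinates in which $P=I$.

\begin{lem}\label{lem_state}
Let \eqref{ineq} hold with $P=I$ and $Q=\Lambda>0$. Set $A_t=A+\sum_k\uu_k(t)N_k$, $b=\|\uu(t)\|^2$ and $\mathcal D(v)=\|\Lambda^{1/2}H(I\otimes v)\|_F^2$. Then, for all $v\in\mathbb R^n$,
\begin{align}
2\langle v,A_tv\rangle&\le b\|v\|^2-\|B^\top v\|^2-\|H^\top v\|^2,\label{dissP}\\
2\langle\Lambda v,A_tv\rangle&\le b\|v\|_\Lambda^2-\|Cv\|^2-\kappa\,\mathcal D(v).\label{dissQ}
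\end{align}
If $T<T^*$, then \eqref{sys} has a unique solution on $[0,T]$, and $\|x(t)\|^2\le g(t)$.
\end{lem}
\begin{proof}
Young's inequality gives
\begin{align*}
2\sum_k\uu_k\langle v,N_kv\rangle\le b\|v\|^2+\sum_k\|N_k^\top v\|^2,\qquad
2\sum_k\uu_k\langle\Lambda v,N_kv\rangle\le b\|v\|_\Lambda^2+\sum_k\|N_kv\|_\Lambda^2.
\end{align*}
Together with \eqref{form} and \eqref{ineq}, this proves \eqref{dissP} and \eqref{dissQ}. Along the local solution, \eqref{dissP} yields
\begin{align*}
\tfrac{\dd}{\dd t}\|x\|^2&\le b\|x\|^2+2\langle B^\top x,u\rangle-\|B^\top x\|^2+2\langle H^\top x,x\otimes x\rangle-\|H^\top x\|^2\\
&\le\|u\|^2+b\|x\|^2+\|x\|^4.
\end{align*}
By comparison, $\|x\|^2\le g$, so the solution extends to $[0,T]$.
\end{proof}

We will use the term $\mathcal D$ through the following form of Young's inequality. For vectors $a_i,a_i',v$ and the matrix $Y=\Lambda^{1/2}\sum_ia_ia_i'^\top$,
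\begin{align}\label{young}
2\sum_i\langle\Lambda a_i,H(a_i'\otimes v)\rangle=2\big\langle Y,\Lambda^{1/2}H(I\otimes v)\big\rangle_F\le\|Y\|_F^2+\mathcal D(v).
\end{align}

\section{Reduced-order model and error analysis}\label{sec3}

\subsection{Reduced-order model by balanced truncation}

A change of variables $x\mapsto Sx$ turns solutions $P,Q$ of \eqref{ineq} into $SPS^\top$ and $S^{-\top}QS^{-1}$, and it preserves the symmetry of $H$. If $P,Q>0$, the usual balancing transformation \cite[Proposition 3.13]{redmann} leads to
\begin{align}\label{balanced}
P=Q=\Sigma=\diag(\sigma_1,\dots,\sigma_n),\qquad\sigma_1\ge\dots\ge\sigma_n>0,
\end{align}
where the $\sigma_i^2$ are the eigenvalues of $PQ$. We write $\Sigma=\diag(\Sigma_1,\Sigma_2)$ with $\Sigma_1\in\mathbb R^{r\times r}$ and partition all coefficients accordingly. The reduced system of order $r$ is \eqref{sys} with coefficients
\begin{align}\label{rom}
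A_{11},\quad B_1,\quad\begin{bmatrix}N_{1,11}&\dots&N_{m,11}\end{bmatrix},\quad\begin{bmatrix}H_{1,11}&\dots&H_{r,11}\end{bmatrix},\quad C_1.
\end{align}
We pad its state $\hat x$ with $n-r$ zeros, so that its output is $\hat y=C\hat x$.

\begin{lem}\label{lem_inherit}
If \eqref{ineq} and \eqref{balanced} hold, then the reduced system has a symmetric quadratic term and satisfies \eqref{ineq} with $P=Q=\Sigma_1$. In particular, its Gramians exist and are bounded by $\Sigma_1$.
\end{lem}
\begin{proof}
The reduced quadratic term is the projection of a restriction of $H$, so it is symmetric. The upper left block of $\Pi_\Sigma(\Sigma)=\sum_j\sigma_jH_j\Sigma H_j^\top$ is at least $\sum_{j\le r}\sigma_jH_{j,11}\Sigma_1H_{j,11}^\top$. The upper left block of $N_k\Sigma N_k^\top$ is at least $N_{k,11}\Sigma_1N_{k,11}^\top$. The same holds for the transposed matrices. The claim follows from the upper left blocks of \eqref{ineq} and Lemma~\ref{lem_exist}.
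\end{proof}

Thus the hypothesis on the reduced Gramians in \cite[Theorem 3.16]{redmann} is always satisfied.

\subsection{Truncation of a single Hankel singular value}

The storage function $\|x-\hat x\|_\Sigma^2+\sigma^2\|x+\hat x\|_{\Sigma^{-1}}^2$ is a standard tool for balanced truncation, see, e.g., \cite{sandberg,incremental,typeII}. For $\kappa=2$, it suffices to compare this function with $4\sigma^2g$. For $\kappa=1$, we replace $\Sigma^{-1}$ by a time-dependent weight. The second term can then draw on both inequalities in \eqref{ineq}.

\begin{prop}\label{prop_step}
Let \eqref{ineq} and \eqref{balanced} hold with $\Sigma_2=\sigma I$, and let $T<T^*$. Then the full and the reduced system have solutions on $[0,T]$, and
\begin{align*}
\|x(t)-\hat x(t)\|_\Sigma^2+\int_0^t\|y-\hat y\|^2\,\dd s\le4\sigma^2g(t)\,\Theta(t)^{4-2\kappa},\qquad t\in[0,T].
\end{align*}
\end{prop}
\begin{proof}
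\emph{Normalization.} We replace $x$ by $\Sigma^{-1/2}x$ and $y$ by $y/\sigma$. This diagonal scaling commutes with truncation. It leads to $P=I$ and $Q=\Lambda:=\Sigma^2/\sigma^2$, and $\Lambda$ is the identity on the truncated coordinates. By Lemmas~\ref{lem_state} and \ref{lem_inherit}, both solutions exist and $\|x\|^2,\|\hat x\|^2\le g$. With $x_\pm=x\pm\hat x$, we have to show that
\begin{align}\label{goal}
\|x_-(t)\|_\Lambda^2+\int_0^t\|Cx_-\|^2\,\dd s\le4g(t)\Theta(t)^{4-2\kappa}.
\end{align}

The padded state satisfies $\dot{\hat x}=A_t\hat x+Bu+H(\hat x\otimes\hat x)-h$ for a vector $h(t)$ whose first $r$ entries vanish. The symmetry of $H$ gives
\begin{equation}\label{xpm}
\begin{aligned}
\dot x_-&=A_tx_-+H(x_+\otimes x_-)+h,\\
\dot x_+&=A_tx_++2Bu+\tfrac12H(x_+\otimes x_++x_-\otimes x_-)-h.
\end{aligned}
\end{equation}
The last $n-r$ entries of $x_+$ and $x_-$ agree, so that
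\begin{align}\label{cancel}
\langle\Lambda x_-,h\rangle=\langle x_+,h\rangle.
\end{align}
We abbreviate
\begin{align*}
q=\|x_-\|_\Lambda^2,\qquad E=\|x_-\|^2,\qquad k=\langle x_+,x_-\rangle,\qquad\rho=4g-\|x_+\|^2-E.
\end{align*}
Since $k=\|x\|^2-\|\hat x\|^2$ and $\rho=2(g-\|x\|^2)+2(g-\|\hat x\|^2)$, we have
\begin{align}\label{rho}
2|k|\le\rho.
\end{align}
In both cases below, we find an absolutely continuous function $W$ such that
\begin{align}\label{W}
W(0)=0,\qquad W\ge q-4g\Theta^{4-2\kappa},\qquad\dot W\le(b+a)W-\|Cx_-\|^2,
\end{align}
where $a\ge0$ is continuous and $b=\|\uu\|^2$. Gronwall's lemma then gives $W\le0$. Hence $\dot W\le-\|Cx_-\|^2$, and integration yields \eqref{goal}.

\emph{The case $\kappa=2$.} Let $W=q+\|x_+\|^2-4g=q-(E+\rho)$. From \eqref{dissP}, \eqref{dissQ}, \eqref{young} and \eqref{xpm}, we obtain
\begin{align*}
\dot q&\le\big(b+\tfrac12\|x_+\|^2\big)q-\|Cx_-\|^2+2\langle\Lambda x_-,h\rangle,\\
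\tfrac{\dd}{\dd t}\|x_+\|^2&\le b\|x_+\|^2+4\|u\|^2+\tfrac14\big(\|x_+\|^4+E^2+2k^2\big)-2\langle x_+,h\rangle.
\end{align*}
We add these inequalities and use \eqref{riccati}, \eqref{cancel} and $4g^2=\frac14(\|x_+\|^2+E+\rho)^2$. This gives
\begin{align*}
\dot W\le\big(b+\tfrac12\|x_+\|^2\big)W-\|Cx_-\|^2+\tfrac14\big(E^2+2k^2-(E+\rho)^2\big).
\end{align*}
The last term is nonpositive by \eqref{rho}, so \eqref{W} holds.

\emph{The case $\kappa=1$.} Let $\theta=\Theta^2$, $\lambda=\theta-1\ge0$ and $\tau=\lambda/\theta\in[0,1)$. Then $\dot\theta=\dot\lambda=2g\theta$. We introduce the vectors
\begin{align*}
\eta=(\Lambda+\lambda I)^{-1}x_+,\qquad\xi=\Lambda\eta,\qquad z=\lambda\eta,\qquad p=\xi+\tfrac12z,
\end{align*}
so that $x_+=\xi+z$, and the scalars
\begin{align*}
X=\|\xi\|^2,\qquad Z=\|z\|^2,\qquad\gamma=\langle\xi,z\rangle=\lambda\|\eta\|_\Lambda^2\ge0,\qquad c=\langle\xi,x_-\rangle.
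\end{align*}
Our storage function is
\begin{align*}
W=q+\theta(\pi-4g),\qquad\text{where}\quad\pi=x_+^\top\Lambda(\Lambda+\lambda I)^{-1}x_+=X+\gamma\ge0.
\end{align*}
Only the differential inequality in \eqref{W} needs a proof.

By symmetry, $H(x_+\otimes x_-)=H(p\otimes x_-)+\frac\lambda2H(x_-\otimes\eta)$. Applying \eqref{dissQ}, and \eqref{young} to the first summand, we find
\begin{align}\label{dq}
\dot q\le(b+\|p\|^2)q-\|Cx_-\|^2+\lambda\langle\Lambda x_-,H(x_-\otimes\eta)\rangle+2\langle\Lambda x_-,h\rangle.
\end{align}
Next, $\dot\pi=2\langle\xi,\dot x_+\rangle-\dot\lambda\|\eta\|_\Lambda^2\le2\langle\xi,\dot x_+\rangle-2g\gamma$. Using \eqref{dissP} for $\xi$ and \eqref{dissQ} for $\eta$, we get
\begin{align*}
2\langle\xi,A_tx_+\rangle=2\langle\xi,A_t\xi\rangle+2\lambda\langle\Lambda\eta,A_t\eta\rangle\le b\pi-\|B^\top\xi\|^2-\|H^\top\xi\|^2-\lambda\mathcal D(\eta).
\end{align*}
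Moreover, $H(x_+\otimes x_+)=H(\xi\otimes\xi)+2\lambda H(p\otimes\eta)$ and $\|\xi\otimes\xi+x_-\otimes x_-\|^2=X^2+E^2+2c^2$. Young's inequality therefore yields
\begin{equation}\label{dpi}
\begin{aligned}
\dot\pi\le{}&b\pi+4\|u\|^2+\tfrac14(X^2+E^2+2c^2)-2g\gamma\\
&+\lambda\big(2\langle\Lambda\eta,H(p\otimes\eta)\rangle-\mathcal D(\eta)\big)-2\langle\xi,h\rangle.
\end{aligned}
\end{equation}
On the truncated coordinates, we have $\theta\xi=x_+$. By \eqref{cancel}, the terms with $h$ cancel in $\dot q+\theta\dot\pi$. The terms with $H$ and $\mathcal D$ are estimated jointly by \eqref{young}, with $v=\eta$ and $Y=\Lambda^{1/2}(\eta p^\top+\frac1{2\theta}x_-x_-^\top)$. Their contribution to $\dot q+\theta\dot\pi$ is at most
\begin{align*}
\theta\lambda\|Y\|_F^2=\theta\gamma\|p\|^2+\lambda c\langle p,x_-\rangle+\tfrac\tau4Eq.
\end{align*}
Let $d=4g-\pi$, so that $q=W+\theta d$ and $\dot W=\dot q+\theta\dot\pi-4\theta\dot g-2g\theta d$. From \eqref{riccati}, \eqref{dq} and \eqref{dpi}, we conclude that
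\begin{align*}
\dot W\le\big(b+\|p\|^2+\tfrac\tau4E\big)W-\|Cx_-\|^2+\theta R,
\end{align*}
where
\begin{align*}
R=(d+\gamma)\|p\|^2+\tfrac\tau4Ed+\tau c\langle p,x_-\rangle+\tfrac14(X^2+E^2)+\tfrac12c^2-2g(d+\gamma)-4g^2.
\end{align*}

It remains to prove that $R\le0$. Put $S=Z+E$. Since $\|x_+\|^2=X+2\gamma+Z$, we have
\begin{align*}
\mu:=d+\gamma=4g-X=2\gamma+S+\rho.
\end{align*}
Inserting $\|p\|^2=X+\gamma+Z/4$ and $2g\mu+4g^2=\frac14X^2+X\mu+\frac34\mu^2$ removes $X$ from $R$. With $0\le d\le\mu$ and $\tau\le1$, we are left with
\begin{align}\label{R}
R\le\mu\big(\gamma+\tfrac14S\big)+\Big[\tfrac14E^2+\tfrac12c^2+|c|\,|\langle p,x_-\rangle|\Big]-\tfrac34\mu^2.
\end{align}
Now $c=k-\langle z,x_-\rangle$ and $\langle p,x_-\rangle=k-\frac12\langle z,x_-\rangle$, and $|\langle z,x_-\rangle|\le\sqrt{ZE}\le S/2$. By \eqref{rho}, the square bracket in \eqref{R} is at most
\begin{align*}
\tfrac14E^2+ZE+\tfrac54\rho\sqrt{ZE}+\tfrac38\rho^2\le\tfrac12S^2+\tfrac58\rho S+\tfrac38\rho^2\le\tfrac12(S+\rho)^2\le\tfrac12\mu(S+\rho).
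\end{align*}
Hence $R\le\mu\big(\gamma+\frac34S+\frac12\rho-\frac34\mu\big)=-\mu\big(\frac12\gamma+\frac14\rho\big)\le0$, and \eqref{W} follows.
\end{proof}

\subsection{Error bounds for balanced truncation}

We can now state the main result. For $\kappa=1$, it applies to the reduced model of \cite[Theorem 3.16]{redmann} and, by Proposition~\ref{prop_f}, to all controls considered there.

\begin{thm}\label{thm_main}
Let $H$ be symmetric and $\kappa\in\{1,2\}$. Suppose that \eqref{sys} is balanced in the sense that \eqref{ineq} and \eqref{balanced} hold. For $0\le r<n$, let $\hat y$ be the output of the reduced system \eqref{rom}, and let $\tilde\sigma_1,\dots,\tilde\sigma_J$ be the distinct values among $\sigma_{r+1},\dots,\sigma_n$. If $T<T^*$, then both systems have solutions on $[0,T]$, and
\begin{align}
\|y-\hat y\|_{L^2_T}&\le2(\tilde\sigma_1+\dots+\tilde\sigma_J)\sqrt{g(T)}\;\Theta(T)^{2-\kappa},\label{mainL2}\\
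\sup_{t\in[0,T]}\|y(t)-\hat y(t)\|&\le2(\tilde\sigma_1+\dots+\tilde\sigma_J)\sqrt{g(T)}\;\Theta(T)^{2-\kappa}\,\|C\Sigma^{-1/2}\|.\label{mainsup}
\end{align}
Moreover, $\|C\Sigma^{-1/2}\|^2\le2|\trace(A)|$.
\end{thm}
\begin{proof}
We remove the distinct values one after another, starting with the smallest. By Lemma~\ref{lem_inherit}, Proposition~\ref{prop_step} applies in every step, and $g$ and $\Theta$ are the same each time. The triangle inequality gives \eqref{mainL2}. As $g$ and $\Theta$ are nondecreasing, it gives the same bound for $\|x(t)-\hat x(t)\|_\Sigma$, which implies \eqref{mainsup}. Finally, \eqref{ineqQ} yields $C^\top C\le-A^\top\Sigma-\Sigma A$, so that $\|C\Sigma^{-1/2}\|_F^2\le-2\trace(A)$.
\end{proof}

For bilinear systems, the restriction on the controls disappears. A bound of the following form was proved in \cite{energy} for type~II Gramians. Here it holds for the classical ones.

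\begin{kor}\label{cor_bil}
Let $H=0$, and let \eqref{ineq} and \eqref{balanced} hold. Then, for all $u,\uu\in L^2_T$,
\begin{align*}
\|y-\hat y\|_{L^2_T}\le2(\tilde\sigma_1+\dots+\tilde\sigma_J)\,\|u\|_{L^2_T}\exp\big\{\tfrac12\|\uu\|_{L^2_T}^2\big\}.
\end{align*}
\end{kor}
\begin{proof}
The weight plays no role if $H=0$, so we may take $\kappa=2$. For fixed $\uu$, the error is linear in $u$. We apply \eqref{mainL2} to $(\varepsilon u,\uu)$ and divide by $\varepsilon$. As $\varepsilon\to0$, the corresponding Riccati solutions satisfy $\varepsilon^{-2}g(T)\to\int_0^T\|u(s)\|^2\exp\{\int_s^T\|\uu\|^2\dd t\}\,\dd s$.
\end{proof}

Equation \eqref{riccati} blows up in finite time whenever $u\ne0$. An infinite horizon becomes possible for small controls if $A$ is shifted in the Gramian equations, a device also used in \cite{typeII}.

\begin{kor}
Let $\omega>0$, and let \eqref{ineq} and \eqref{balanced} hold with $A+\frac\omega2I$ in place of $A$. If $u,\uu\in L^2=L^2(0,\infty)$ satisfy $c:=\|u\|_{L^2}^2\exp\{\|\uu\|_{L^2}^2\}<\omega/2$, then both systems have global solutions, and
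\begin{align*}
\|y-\hat y\|_{L^2}\le2(\tilde\sigma_1+\dots+\tilde\sigma_J)\sqrt{2c}\,\expn^{2c/\omega}.
\end{align*}
\end{kor}
\begin{proof}
Now \eqref{dissP} and \eqref{dissQ} hold with $b=\|\uu\|^2-\omega$. We define $g$ by $\dot g=\|u\|^2+bg+g^2$, $g(0)=0$, and $\Theta$ accordingly. As long as $g\le\omega/2$, we have
\begin{align*}
g(t)\le\bar g(t):=\exp\{\|\uu\|_{L^2}^2\}\int_0^t\expn^{-\omega(t-s)/2}\|u(s)\|^2\,\dd s\le c<\omega/2.
\end{align*}
Hence this holds for all $t$. From $\bar g(T)+\frac\omega2\int_0^T\bar g\,\dd t\le c$, we get $\Theta\le\expn^{2c/\omega}$ and $g(T)+\omega\int_0^Tg\,\dd t\le2c$. The state bound and the derivation of \eqref{W} are unchanged. They give $-4g\Theta^2\le W\le0$ and $\|Cx_-\|^2\le-\dot W-\omega W$. Therefore, $\|Cx_-\|_{L^2_T}^2\le8c\expn^{4c/\omega}$ for every $T$. We conclude as in Theorem~\ref{thm_main}.
\end{proof}

\section{Optimality of the error bounds}\label{sec4}

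All lower bounds in this section concern the exact Gramians of Definition~\ref{def_gram} and the removal of a single state with a simple HSV.

\subsection{Cascade systems}

We call \eqref{sys} a \emph{cascade} if the state splits into blocks such that $A$ is Hurwitz and block lower triangular, while all $N_k$ and $H_j$ are strictly block lower triangular. As $H$ is symmetric, the nonlinear terms of each block then involve only earlier blocks. In particular, a cascade has global solutions for all controls.

\begin{lem}\label{lem_cascade}
For a cascade, the following statements hold.
\begin{enumerate}[(i)]
\item For every $M\ge0$, the equations $\mathcal L(X)+\Pi_M(X)=-I$ and $\mathcal L^*(Y)+\Pi_M^*(Y)=-I$ have positive definite solutions.
\item If $P,Q>0$ satisfy \eqref{ineq}, they become the Gramians of weight $\kappa$ after suitable columns are appended to $B$ and suitable rows to $C$.
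\end{enumerate}
\end{lem}
\begin{proof}
The operator $\mathcal L+\Pi_M$ is triangular with respect to the blocks $X_{ij}$, with diagonal parts $X_{ij}\mapsto A_{ii}X_{ij}+X_{ij}A_{jj}^\top$. It is therefore stable. Its semigroup preserves positive semidefiniteness, and integrating it proves (i). For (ii), we append square roots of the negatives of the left-hand sides of \eqref{ineq}, and we set $N_k=0$ for the new inputs. Then \eqref{ineq} holds with equality. These equations determine $P$, and then $Q$, block by block. The Gramians exist by Lemma~\ref{lem_exist} and solve the same equations, so they equal $P$ and $Q$.
\end{proof}

The appended inputs will always be set to zero. In our examples, $P$ and $Q$ are block diagonal with respect to a scalar state $z$ and the remaining states, and $P_{zz}Q_{zz}$ is smaller than all other eigenvalues of $PQ$. Balanced truncation with $r=n-1$ then deletes $z$, and $\sigma_n^2=P_{zz}Q_{zz}$.

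We next construct a cascade that nearly attains the state bound of Lemma~\ref{lem_state}, and then releases the stored energy in a scalar signal. We use the bounded real lemma \cite{anderson} in the following form. A stable proper rational matrix of norm at most one on the imaginary axis has a minimal realization whose state $\zeta$, input $v$ and output $w$ satisfy $2\langle\zeta,\dot\zeta\rangle\le\|v\|^2-\|w\|^2$ for all values of $\zeta$ and $v$.

\begin{lem}\label{lem_pump}
Let $\alpha,\beta\in L^2(0,T)$ be nonnegative, and let $g$ solve \eqref{riccati} with $\|u\|=\alpha$ and $\|\uu\|=\beta$. Let $0<T_1<\min\{T,T^*\}$ and $\varepsilon>0$. Then there are a cascade, controls with $\|u(t)\|=\alpha(t)$ and $\|\uu(t)\|=\beta(t)$, and a linear form $\ell$ such that
\begin{enumerate}[(i)]
\item $2\langle x,Ax+\begin{bmatrix}B&N&H\end{bmatrix}v\rangle\le\|v\|^2-\ell(x,v)^2$ for all vectors $x$ and $v$;
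\item $\|x(t)\|^2\ge g(t)-\varepsilon$ on $[0,T_1]$;
\item the signal $w=\ell\big(x,(u,\uu\otimes x,x\otimes x)\big)$ satisfies $\|w\|_{L^2_T}^2\ge g(T_1)-\varepsilon$.
\end{enumerate}
Like $H$, the form $\ell$ depends only on the symmetric part of the last block of $v$.
\end{lem}
\begin{proof}
The idea is to store the controls and all products in delay lines that empty shortly after time $T_1$.

\emph{Step 1: parameters.} Let $g_0(t)=\int_0^t\alpha^2\,\dd s$ and
\begin{align*}
g_l(t)=\int_0^t\Big(\beta^2g_{l-1}+\sum_{a+a'=l-1}g_ag_{a'}\Big)\dd s,\qquad l\ge1.
\end{align*}
The partial sums of $\sum_lg_l$ are subsolutions of \eqref{riccati}. By monotone convergence and Dini's theorem, they tend to $g$ uniformly on $[0,T_1]$. We fix $d$ with $\sum_{l\le d}g_l\ge g-\varepsilon/2$ there. Then we fix $K$ so large that $\delta=T_1/K$ satisfies $T_1+(d+1)\delta\le T$. The control $u$ has the entries $u_j=\alpha1_{((j-1)\delta,j\delta]}$ for $j\le K$ and $u_{K+1}=\alpha1_{(T_1,T]}$. The control $\uu$ is arbitrary with norm $\beta$.

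\emph{Step 2: the network.} The filter $\dot\zeta=-\frac\mu2\zeta+\sqrt\mu\,v$, $w=\sqrt\mu\,\zeta-v$ satisfies $2\langle\zeta,\dot\zeta\rangle=\|v\|^2-\|w\|^2$. A \emph{node} is a series connection of $L$ such filters with $\mu=4L/\delta$. It satisfies the same identity. Its transfer function $\big(\frac{2L-\delta s}{2L+\delta s}\big)^L$ has modulus one on the imaginary axis and tends to $\expn^{-\delta s}$. By Plancherel's theorem, its output for a fixed input $v$ tends to $v(\cdot-\delta)$ in $L^2_T$ as $L\to\infty$. Here and below, all signals vanish for negative times.

We take nodes $(l,j)$ for $0\le l\le d$ and $1\le j\le K$, with states $x_{l,j}$, inputs $v_{l,j}$ and outputs $w_{l,j}$. The vector $v_{l,j}$ is obtained by stacking
\begin{itemize}
\item $w_{l,j-1}$, if $j\ge2$;
\item $u_j$, if $l=0$;
\item $\uu\otimes x_{l-1,j}$ and all $x_{a,i}\otimes x_{a',i'}$ with $a+a'=l-1$ and $\max\{i,i'\}=j$, if $l\ge1$.
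\end{itemize}
In lexicographic order, the nodes form a cascade.

\emph{Step 3: the energy balance.} With exact delays, $\|v_{l,j}\|^2$ and $\|x_{l,j}\|^2$ would equal the functions $\rho_{l,j}$ and $E_{l,j}(t)=\int_{t-\delta}^t\rho_{l,j}\,\dd s$ defined by $\rho_{l,0}=0$ and
\begin{align*}
\rho_{0,j}=\rho_{0,j-1}(\cdot-\delta)+u_j^2,\qquad
\rho_{l,j}=\rho_{l,j-1}(\cdot-\delta)+\beta^2E_{l-1,j}+\sum_{\substack{a+a'=l-1\\\max\{i,i'\}=j}}E_{a,i}E_{a',i'}.
\end{align*}
By induction, $\rho_{l,j}$ is supported in $[(j-1)\delta,(j+l)\delta]$, and $E_{l,j}$ in $[(j-1)\delta,(j+l+1)\delta]$. Indeed, each product in the last sum has a factor $E_{a,j}$ with $a\le l-1$. The sums $E_l=\sum_jE_{l,j}$ satisfy
\begin{align*}
\dot E_0=\alpha^21_{[0,T_1]}-\rho_{0,K}(\cdot-\delta),\qquad\dot E_l=\beta^2E_{l-1}+\sum_{a+a'=l-1}E_aE_{a'}-\rho_{l,K}(\cdot-\delta).
\end{align*}
The subtracted terms vanish on $[0,T_1]$, so $E_l=g_l$ there. Since $E_l(T)=0$, we also get $\int_0^T\rho_{l,K}(t-\delta)\,\dd t\ge g_l(T_1)$.

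Given $\eta>0$, we choose the lengths $L$ of the nodes one after another, in lexicographic order, such that $\|w_{l,j}-v_{l,j}(\cdot-\delta)\|_{L^2_T}\le\eta$. We have $\|x_{l,j}(t)\|^2=\int_0^t(\|v_{l,j}\|^2-\|w_{l,j}\|^2)\,\dd s$, and the norm of a Kronecker product is the product of the norms. Induction over the nodes therefore shows that, as $\eta\to0$,
\begin{align*}
\|v_{l,j}\|^2\to\rho_{l,j}\ \text{ and }\ \|w_{l,j}\|^2\to\rho_{l,j}(\cdot-\delta)\ \text{ in }L^1(0,T),\qquad\|x_{l,j}\|^2\to E_{l,j}\ \text{ uniformly}.
\end{align*}
For small $\eta$, we obtain (ii), and $\mathbf w=(w_{l,K})_{l\le d}$ satisfies $\|\mathbf w\|_{L^2_T}^2>g(T_1)-\varepsilon$.

\emph{Step 4: a scalar output.} If $\mathbf w=0$, we take $\ell=0$. Otherwise, let $\varphi(s)=\mathbf w(T-s)$ for $s\ge0$. We approximate $\varphi$ in $L^2(0,\infty)$ by a finite Laguerre sum $\varphi_1\ne0$. Its Laplace transform $F$ is stable and rational. Spectral factorization gives a stable scalar rational function $\Psi$, without zeros in the open right half plane, such that $|\Psi|=\|F\|$ on the imaginary axis. Its inverse Laplace transform $\psi$ has the same $L^2$-norm as $\varphi_1$. The row $G=F^\top/\Psi$ is stable and proper, and it has norm one on the imaginary axis.

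We append the realization of $G$ from the bounded real lemma, with input $\mathbf w$, and call its output $w$. From $\Psi G=F^\top$, we get $(\psi*w)(T)=(\varphi_1^\top*\mathbf w)(T)=\langle\varphi_1,\varphi\rangle_{L^2}$. The Cauchy--Schwarz inequality gives $\|w\|_{L^2_T}\ge\langle\varphi_1,\varphi\rangle_{L^2}/\|\varphi_1\|_{L^2}$. This tends to $\|\mathbf w\|_{L^2_T}$ as $\varphi_1\to\varphi$, which proves (iii).

\emph{Step 5: dissipativity.} We regard the entries of $v=(u,\uu\otimes x,x\otimes x)$ as free variables. Then $w$ is a linear form $\ell(x,v)$. Each entry of $v$, and each node output, enters at most one node or the final filter. Summing the energy relations of all these components gives (i). Finally, we compose $H$ and $\ell$ with the symmetrization of the last block of $v$. This changes no trajectory, and it preserves (i) because symmetrization is an orthogonal projection.
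\end{proof}

\subsection{The range of controls and the exact worst case}

We fix nonnegative $\alpha,\beta\in L^2(0,T)$, which determine $g$ and $T^*$. Let $\Gamma_\kappa$ be the supremum of
\begin{align*}
\frac{\|y-\hat y\|_{L^2_T}}{2\sigma_n}
\end{align*}
over all cascades with positive definite Gramians of weight $\kappa$ and $\sigma_{n-1}>\sigma_n$, reduced to order $n-1$, and over all controls with $\|u(t)\|=\alpha(t)$ and $\|\uu(t)\|=\beta(t)$. The numbers of states, inputs and outputs are arbitrary.

\begin{thm}\label{thm_sharp}
If $T<T^*$, then $\Gamma_2=\sqrt{g(T)}$ and $\sqrt{g(T)}\le\Gamma_1\le\sqrt{g(T)}\,\Theta(T)$. If $T\ge T^*$, then $\Gamma_1=\Gamma_2=\infty$.
\end{thm}
\begin{proof}
The upper bounds are \eqref{mainL2}. For the lower bounds, we take the cascade of Lemma~\ref{lem_pump} and append the state
\begin{align*}
\dot z=-\tfrac\mu2z+\sqrt\mu\,w,\qquad z(0)=0.
\end{align*}
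We add $2z\dot z\le w^2$ to the inequality in Lemma~\ref{lem_pump}(i) and maximize over $v$. This shows that the extended system satisfies \eqref{ineqP} with $P=I$.

Let $Q_0>0$ solve $\mathcal L^*(Q_0)+\kappa\Pi_I^*(Q_0)=-I$ for the cascade without $z$, and set $Q=\diag(cQ_0,1)$. The state $z$ enters no nonlinear term. For $C=0$, the left-hand side of \eqref{ineqQ} therefore has the form
\begin{align*}
\begin{bmatrix}-cI+R_{11}&R_{12}\\R_{12}^\top&-\mu\end{bmatrix}
\end{align*}
with $R_{11},R_{12}$ independent of $c$. For large $c$, this matrix is negative definite and $cQ_0>I$. By Lemma~\ref{lem_cascade}(ii), $P$ and $Q$ become the Gramians, and the last diagonal entry of $C^\top C$ is $\mu$. Thus $\sigma_n=1$, and balanced truncation deletes $z$.

The deletion does not affect the other states, so $\|y-\hat y\|=\sqrt\mu\,|z|$. The transfer function from $w$ to $\sqrt\mu\,z$ is $\mu/(s+\mu/2)$. Hence $\sqrt\mu\,z\to2w$ in $L^2_T$ as $\mu\to\infty$, and we obtain $\Gamma_\kappa^2\ge g(T_1)-\varepsilon$. It remains to let $\varepsilon\to0$ and $T_1\uparrow\min\{T,T^*\}$.
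\end{proof}

\subsection{The exponential factor for the classical Gramians}

One might hope that \eqref{mainL2} holds without $\Theta$ for $\kappa=1$ as well. The next result shows that not even a smaller power of $\Theta$ suffices. Its proof amplifies the output of a small truncated state by means of the large state from Lemma~\ref{lem_pump}.

\begin{thm}\label{thm_theta}
Let $\kappa=1$. For every $R>0$, there are $T>0$, a cascade with positive definite Gramians and $\sigma_{n-1}>\sigma_n$, and controls with $\uu=0$, $T<T^*$ and $\Theta(T)\ge R$, such that truncation to order $n-1$ gives
\begin{align*}
\|y-\hat y\|_{L^2_T}\ge0.32\cdot2\sigma_n\sqrt{g(T)}\,\Theta(T).
\end{align*}
\end{thm}
\begin{proof}
\emph{Step 1: the controls.} Let $T\in(\frac12,1)$, $a=\frac{1-T}{3T}$, $0<t_0<T/3$ and $\tau=T-3t_0$. We apply Lemma~\ref{lem_pump} with $T_1=t_0+\tau$, $\beta=0$ and a function $\alpha$ supported in $[0,t_0]$ with $\int\alpha^2\,\dd t=1-a$. Comparing \eqref{riccati} with $\dot g=g^2$, we see that the resulting state $x$ satisfies
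\begin{align}\label{pump}
\|x(t_0+s)\|^2\ge\frac{1-a}{1-(1-a)s}-\varepsilon,\qquad s\in[0,\tau].
\end{align}
We add a continuous scalar input $u_0$ with $\int u_0^2\,\dd t=a$ and support in $[t_0,t_0+\eta]$, where $0<\eta\le t_0$. The complete control has energy one and is supported in $[0,2t_0]$. Its Riccati solution therefore satisfies $g(t)\le(1-t)^{-1}$, and $g(t)\ge(1-t+2t_0)^{-1}$ for $t\ge2t_0$. Hence
\begin{align}\label{gT}
g(T)\Theta(T)^2\le(1-T)^{-3},\qquad\Theta(T)\ge(1-T+2t_0)^{-1}.
\end{align}
We fix $T$ so close to $1$ that $\Theta(T)\ge R$ for all small $t_0$.

\emph{Step 2: the system.} For $K\in\mathbb N$, let $\nu=K/\tau$, $\gamma_0=0$ and $\gamma_k=2x(t_0+k/\nu)$ for $1\le k\le K$. The $\gamma_k$ are constant vectors. We append the scalar states $z,\zeta_1,\dots,\zeta_K$ given by
\begin{align*}
\dot z=-\tfrac\mu2z+\sqrt\mu\,u_0,\qquad
\dot\zeta_k=\nu(\zeta_{k-1}-\zeta_k)-\tfrac12\|\gamma_k\|^2\zeta_k+2\langle\gamma_{k-1},x\rangle\zeta_{k-1},
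\end{align*}
where $\zeta_0$ stands for $\sqrt{\mu/\nu}\,z$. The output is $\sqrt\nu\,\zeta_K$. This is again a cascade. We write $A_\zeta$ for the diagonal block of $A$ belonging to $\zeta=(\zeta_1,\dots,\zeta_K)$, and $2\sum_jx_jG_j\zeta$ for the new quadratic term.

\emph{Step 3: the Gramians.} By Lemma~\ref{lem_cascade}(i), applied with the coefficients $A_\zeta$ and $N_j=\sqrt2G_j$, there is $P_0>0$ with $A_\zeta P_0+P_0A_\zeta^\top+2\sum_jG_jP_0G_j^\top=-I$. For $p>1$, let $P=\diag(I,p,cP_0)$ with respect to $(x,z,\zeta)$. The left-hand side of \eqref{ineqP} is block diagonal with respect to $x$ and $(z,\zeta)$. Its first block is nonpositive by Lemma~\ref{lem_pump}(i). Its second block has the diagonal parts $-\mu(p-1)$ and $-cI$, and an off-diagonal part independent of $c$. Hence \eqref{ineqP} holds for large $c$.

Let $Q=\diag(c'Q_0,1,I)$, with $Q_0$ as in the proof of Theorem~\ref{thm_sharp}. By \eqref{form}, the left-hand side of \eqref{ineqQ} is also block diagonal with respect to $x$ and $(z,\zeta)$. Its first block is $-c'I$ plus a matrix independent of $c'$. The quadratic form of its second block is
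\begin{align*}
-\nu\zeta_0^2+2\nu\sum_{k=1}^K\zeta_k(\zeta_{k-1}-\zeta_k)-\sum_{k=1}^K\|\gamma_k\|^2\zeta_k^2+\sum_{k=1}^{K-1}\|\gamma_k\|^2\zeta_k^2+\nu\zeta_K^2\le-\nu\sum_{k=1}^K(\zeta_k-\zeta_{k-1})^2.
\end{align*}
Hence \eqref{ineqQ} holds for large $c'$. We also arrange that $cP_0>pI$ and $c'Q_0>pI$, and apply Lemma~\ref{lem_cascade}(ii). Then $\sigma_n=\sqrt p$, and balanced truncation deletes $z$. In the reduced system, $\zeta$ stays zero. Consequently, $\|y-\hat y\|\ge\sqrt\nu\,|\zeta_K|$.

\emph{Step 4: the output.} Let $w_0=\sqrt\mu\,z$ and $\nu_k=\nu+\frac12\|\gamma_k\|^2$. Let $\tau_1,\dots,\tau_K$ be independent exponential random variables with rates $\nu_k$, and set $s_k=\tau_k+\dots+\tau_K$. Applying the variation of constants formula $K$ times gives
\begin{align*}
\sqrt\nu\,\zeta_K(t)=\mathbb E\Big[w_0(t-s_1)\prod_{k=1}^K\frac{\nu}{\nu_k}\Big(1+\frac2\nu\langle\gamma_{k-1},x(t-s_k)\rangle\Big)\Big].
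\end{align*}
Extended by zero to negative times, $w_0$ and $x$ are bounded and uniformly continuous on $(-\infty,T]$. In particular, the integrand is bounded uniformly in $K$. By Kolmogorov's inequality, $\max_k|s_k-(K-k+1)/\nu|\to0$ in probability as $K\to\infty$. Passing from Riemann sums to integrals, we find for $t\in[t_0,t_0+\eta]$ that
\begin{align*}
\sqrt\nu\,\zeta_K(t+\tau)\to w_0(t)\exp\Big\{\int_0^\tau\big(4\langle x(t_0+s),x(t+s)\rangle-2\|x(t_0+s)\|^2\big)\dd s\Big\}.
\end{align*}
As $\mu\to\infty$, we have $w_0\to2u_0$ in $L^2_T$. As $\eta\to0$, the exponent tends to $2\int_0^\tau\|x(t_0+s)\|^2\dd s$, uniformly in $t\in[t_0,t_0+\eta]$. We square and integrate over this interval, use \eqref{pump}, and take the limits $p\downarrow1$, $K\to\infty$, $\mu\to\infty$, $\eta\to0$, $\varepsilon\to0$ and $t_0\to0$ in this order. The resulting lower bounds for $\|y-\hat y\|_{L^2_T}^2/(4\sigma_n^2)$ approach
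\begin{align*}
\frac{a}{(1-(1-a)T)^4}=\frac{27}{256\,T}\,(1-T)^{-3}.
\end{align*}
Since $27/256>0.32^2$, the claim follows from \eqref{gT}.
\end{proof}

By Proposition~\ref{prop_f}, we have $g(T)=f(u,0)$ in this theorem. For the classical Gramians, there is thus no bound of the form $\mathrm{const}\cdot(\sigma_{r+1}+\dots+\sigma_n)\sqrt{f(u,\uu)}$ for the $L^2$ error.

\subsection{The $\mathcal H_2$-type bound and the role of symmetry}

The bound of \cite[Theorem 3.16]{redmann} is $\mathcal E\sqrt{f(u,\uu)}$ with $\mathcal E^2=\trace(C_eP_eC_e^\top)$. Here $C_e=\begin{bmatrix}C&-C_1\end{bmatrix}$, and $P_e\ge0$ is the reachability Gramian of the error system. Its diagonal blocks are $P$ and the reduced Gramian $\hat P$. The triangle inequality gives
\begin{align}\label{Elower}
\mathcal E\ge\sqrt{\trace(CPC^\top)}-\sqrt{\trace(C_1\hat PC_1^\top)}.
\end{align}
The following example answers the question in \cite[Remark 3.15]{redmann} in the negative.

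\begin{example}\label{ex_h2}
Let $\kappa=1$, $0<\varepsilon<1$ and $2h^2=1-\varepsilon^4$. Consider $y=x_1$ and
\begin{align*}
\dot x_1=-\tfrac12x_1+\varepsilon^2u_1+2hx_1x_2,\quad
\dot x_2=-\tfrac12x_2+\sqrt{1-\varepsilon^2}\,u_2+\varepsilon x_3^2,\quad
\dot x_3=-\tfrac12x_3+u_3,
\end{align*}
with symmetric $H$. All terms in Definition~\ref{def_gram} are diagonal. For diagonal matrices, the Gramian equations read
\begin{align*}
p_1&=\varepsilon^4+2h^2p_1p_2,&p_2&=1-\varepsilon^2+\varepsilon^2p_3^2,&p_3&=1,\\
q_1&=1+h^2p_2q_1,&q_2&=h^2p_1q_1,&q_3&=\varepsilon^2p_3q_2.
\end{align*}
Their solution is unique and positive. By Lemma~\ref{lem_exist}, we have $P=I$ and
\begin{align*}
\sigma_1^2=q_1=\frac2{1+\varepsilon^4},\qquad\sigma_2^2=q_2=\frac{1-\varepsilon^4}{1+\varepsilon^4},\qquad\sigma_3=\varepsilon\sigma_2.
\end{align*}
Truncating $x_3$ gives $\hat p_2=1-\varepsilon^2$ and $\hat p_1=\varepsilon^4/\big(1-(1-\varepsilon^4)(1-\varepsilon^2)\big)\le\varepsilon^2$. By \eqref{Elower}, $\mathcal E\ge1-\varepsilon$. Yet $\sigma_3$ and $\sigma_1\sigma_3$ tend to zero with $\varepsilon$, and the balanced coefficients stay bounded. In contrast, $\|C\Sigma^{-1/2}\|=q_1^{-1/2}\le1$ in balanced coordinates, so \eqref{mainsup} bounds the same error by $2\varepsilon\sqrt{g(T)}\,\Theta(T)$.
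\end{example}

The symmetry of $H$ cannot be omitted from Theorem~\ref{thm_main}.

\begin{example}\label{ex_sym}
Consider $y=(x_1,\varepsilon x_3)$ with $0<\varepsilon<1$ and
\begin{align*}
\dot x_1=-\tfrac12x_1+x_3x_2,\qquad\dot x_2=-\tfrac12x_2+u_1,\qquad\dot x_3=-\tfrac12x_3+u_2,
\end{align*}
written in the nonsymmetric form with $H_1=H_2=0$. Then $P=I$ and $Q=\diag(1,\kappa,\varepsilon^2)$, so $\sigma_3=\varepsilon$. Truncating $x_3$ gives $\hat x_1=0$. The error is therefore at least $|x_1(t)|$, which does not depend on $\varepsilon$.
\end{example}

Theorems~\ref{thm_main} and \ref{thm_sharp} identify, for both weights, exactly those control sizes for which the $L^2$ error admits a system-independent bound by the truncated HSVs. For $\kappa=2$, they also give the best such bound. For $\kappa=1$, Theorem~\ref{thm_theta} shows that the power of $\Theta$ in \eqref{mainL2} is optimal, but we have not determined the exact value of $\Gamma_1$ for given $\alpha$ and $\beta$.

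\begin{thebibliography}{99}

\bibitem{anderson} B.~D.~O. Anderson and S.~Vongpanitlerd. \emph{Network Analysis and Synthesis: A Modern Systems Theory Approach}. Prentice-Hall, 1973.

\bibitem{beckerhartmann} S.~Becker and C.~Hartmann. Infinite-dimensional bilinear and stochastic balanced truncation with error bounds. arXiv:1806.05322, 2018.

\bibitem{bennerbreiten} P.~Benner and T.~Breiten. Two-sided projection methods for nonlinear model order reduction. \emph{SIAM J. Sci. Comput.}, 37, 2015.

\bibitem{bennerdamm} P.~Benner and T.~Damm. Lyapunov equations, energy functionals, and model order reduction of bilinear and stochastic systems. \emph{SIAM J. Control Optim.}, 49, 2011.

\bibitem{bdr} P.~Benner, T.~Damm, and Y.~R. Rodriguez~Cruz. Dual pairs of generalized Lyapunov inequalities and balanced truncation of stochastic linear systems. \emph{IEEE Trans. Automat. Control}, 62, 2017. arXiv:1504.02155.

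\bibitem{bennergoyal} P.~Benner and P.~Goyal. Balanced truncation model order reduction for quadratic-bilinear control systems. arXiv:1705.00160, 2017.

\bibitem{bgg} P.~Benner, P.~Goyal, and S.~Gugercin. $\mathcal H_2$-quasi-optimal model order reduction for quadratic-bilinear control systems. \emph{SIAM J. Matrix Anal. Appl.}, 39, 2018. arXiv:1610.03279.

\bibitem{incremental} B.~Besselink, N.~van~de Wouw, J.~M.~A. Scherpen, and H.~Nijmeijer. Model reduction for nonlinear systems by incremental balanced truncation. \emph{IEEE Trans. Automat. Control}, 59, 2014.

\bibitem{enns} D.~F. Enns. Model reduction with balanced realizations: An error bound and a frequency weighted generalization. In \emph{Proc. 23rd IEEE Conference on Decision and Control}, 1984.

\bibitem{glover} K.~Glover. All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds. \emph{Internat. J. Control}, 39, 1984.

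\bibitem{kramer} B.~Kramer and K.~Willcox. Balanced truncation model reduction for lifted nonlinear systems. arXiv:1907.12084, 2019.

\bibitem{moore} B.~C. Moore. Principal component analysis in linear systems: Controllability, observability, and model reduction. \emph{IEEE Trans. Automat. Control}, 26, 1981.

\bibitem{typeII} M.~Redmann. Type II balanced truncation for deterministic bilinear control systems. \emph{SIAM J. Control Optim.}, 56, 2018. arXiv:1709.05655.

\bibitem{energy} M.~Redmann. Energy estimates and model order reduction for stochastic bilinear systems. \emph{Internat. J. Control}, 93, 2020. arXiv:1804.01857.

\bibitem{h2bil} M.~Redmann. Bilinear systems -- A new link to $\mathcal H_2$-norms, relations to stochastic systems and further properties. \emph{SIAM J. Control Optim.}, 59, 2021. arXiv:1910.14427.

\bibitem{redmann} M.~Redmann. Tree-based solution representations for quadratic bilinear systems and their consequences in model order reduction. arXiv:2607.07841, 2026.

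\bibitem{sandberg} H.~Sandberg and A.~Rantzer. Balanced truncation of linear time-varying systems. \emph{IEEE Trans. Automat. Control}, 49, 2004.

\end{thebibliography}

\end{document}
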